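\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\Ga}{G^{r,\ba}_d}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}

\title[Brill-Noether curves with any number of ramification points]{Genera and smoothness of Brill-Noether curves with any number of ramification points}
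\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the scheme of linear series of rank $r$ and degree $d\le g+r$ on a general complex curve of genus $g$, with ramification imposed at an arbitrary number of general points. When it has dimension one, we prove that it is a smooth irreducible curve and compute its genus in terms of tableaux. In every dimension, we prove that it is normal, determine the dimensions of all cohomology groups of its structure sheaf, and establish the Gieseker-Petri theorem outside a subset of codimension at least $3(g-d+r+3)$. The proofs use differential operators on rational cuspidal curves and a flat degeneration of flags of sections.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex curve of genus $g$, with distinct marked points $\bp=(p_1,\dots,p_n)$. Given ramification sequences $\ba=(\alpha^1,\dots,\alpha^n)$, let $\Ga(X,\bp)$ be the scheme of linear series of rank $r$ and degree $d$ on $X$ with ramification at least $\alpha^j$ at $p_j$ for every $j$. Put
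$$s=g-d+r,\qquad |\ba|=\sum_j|\alpha^j|,\qquad \rho=g-(r+1)s-|\ba|.$$
Eisenbud and Harris proved that for general $(X,\bp)$ this scheme is empty or of pure dimension $\rho$ \cite[Theorem 4.5]{eh-lls}. When $\rho=1$ it is called a \emph{Brill-Noether curve}.

Much more is known if $n\le2$. Chan, L\'opez Mart\'in, Pflueger and Teixidor i Bigas \cite{clpt} showed, for $s\ge0$, that twice-pointed Brill-Noether curves are at worst nodal, and computed their genera. This extended the formula of Eisenbud-Harris and Pirola for $n=0$. The Euler characteristic of the structure sheaf was then computed for all $\rho$ by Chan-Pflueger \cite{cp} and by Anderson-Chen-Tarasca \cite{act}. Osserman \cite{oss} proved reducedness and a criterion for connectedness, and Chan-Osserman-Pflueger \cite{cop} determined the singular locus.

We will use the one-pointed case of these results. A \emph{standard set-valued tableau} of shape $\sigma$ with $g$ labels distributes $1,\dots,g$ among the boxes of $\sigma$, leaving no box empty, so that every choice of one label from each box increases along rows and columns. Let $f^\sigma_g$ be the number of these. If $|\sigma|=g$, this is the number $f^\sigma$ of standard Young tableaux. For a partition $\lambda=(\lambda_1,\dots,\lambda_{r+1})$, let $\sigma(\lambda)$ be the Young diagram with rows $\max(\lambda_i+s,0)$.

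\begin{thm}[{\cite[Theorem 1.3]{cp}}]\label{t:cp}
For a general pointed curve $(X,p)$ of genus $g$,
$$\chi\bigl(G^{r,\lambda}_d(X,p),\cO\bigr)=(-1)^{g-|\sigma(\lambda)|}f_g^{\sigma(\lambda)}.$$
\end{thm}

The extension to more than two points is raised as a problem in \cite{clpt}. A chain of elliptic curves has only two ends at which to place marked points, and with three points one meets intersections of Schubert varieties whose flags are not general. Even for $\rho=0$, the known proof of reducedness rests on the theorem of Mukhin, Tarasov and Varchenko \cite{mtv}; see \cite[Remark 3.6]{oss}.

In this paper we treat arbitrary $n$. Let $\mathsf G_\lambda$ be the stable Grothendieck polynomial of $\lambda$, which represents the structure sheaf of the corresponding Schubert variety in the $K$-theory of any Grassmannian. Define integers $c_\lambda$ by
\begin{equation}\label{eq:c}
\mathsf G_{\alpha^1}\cdots \mathsf G_{\alpha^n}=\sum_\lambda(-1)^{|\lambda|-|\ba|}\,c_\lambda\,\mathsf G_\lambda .
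\end{equation}
By Buch's Littlewood-Richardson rule \cite{buch}, the sum is finite and each $c_\lambda$ is a count of tableaux, hence nonnegative. It vanishes for $|\lambda|<|\ba|$ and is the usual Littlewood-Richardson number for $|\lambda|=|\ba|$. In all sums below, $\lambda$ has at most $r+1$ rows.

\begin{thm}\label{t:curves}
Suppose that $s\ge0$ and $\rho=1$. For any $n$ and a general $n$-pointed curve $(X,\bp)$ of genus $g$, the scheme $\Ga(X,\bp)$ is a smooth irreducible curve of genus
\begin{equation}\label{eq:genus}
1+\sum_{|\lambda|=|\ba|}c_\lambda\, f_g^{\sigma(\lambda)}+\sum_{|\lambda|=|\ba|+1}c_\lambda\, f^{\sigma(\lambda)} .
\end{equation}
\end{thm}

\noindent The hypothesis $s\ge0$ is the standing convention of \cite{clpt}, and irreducibility already fails for $s=-1$ (Example~\ref{ex:sharp}). In the first sum, $f_g^{\sigma(\lambda)}$ is the number of edges of the Brill-Noether graph of $\sigma(\lambda)$ studied in \cite{clpt}.

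Theorem~\ref{t:curves} follows from two results that hold in every dimension. The first replaces the genus by the whole cohomology of the structure sheaf.

\begin{thm}\label{t:coh}
Let $(X,\bp)$ be a general $n$-pointed curve of genus $g$, and let $G=\Ga(X,\bp)$.
\begin{enumerate}
\item For every value of $s$,
$$\chi(G,\cO_G)=\sum_\lambda(-1)^{|\lambda|-|\ba|+g-|\sigma(\lambda)|}\,c_\lambda\, f_g^{\sigma(\lambda)}.$$
The same formula holds for every smooth pointed curve, over any algebraically closed field, for which $G$ has dimension $\rho$.
\item If $s\ge0$ and $\rho\ge1$, then $H^j(\Pic^d(X),\cO)\to H^j(G,\cO_G)$ is bijective for $j<\rho$ and injective for $j=\rho$. Moreover,
$$h^j(G,\cO_G)=\binom gj\quad(j<\rho),\qquad h^\rho(G,\cO_G)=\binom{g-1}{\rho-1}+\sum_\lambda c_\lambda\, f_g^{\sigma(\lambda)}.$$
\end{enumerate}
\end{thm}

\noindent Without marked points, Lefschetz theorems of this kind go back to Fulton-Lazarsfeld \cite{fl} and Debarre \cite{debarre}. The second result concerns singularities.

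\begin{thm}\label{t:petri}
Let $(X,\bp)$ be a general $n$-pointed curve of genus $g$, let $G=\Ga(X,\bp)$, and suppose that $s\ge-2$. There is a closed subset $Z\subset G$ of codimension at least $3(s+3)$ outside of which $G$ is smoothly equivalent to the product of Schubert varieties $\Omega_{\alpha^1}\times\dots\times\Omega_{\alpha^n}$. In particular, $G$ is normal and Cohen-Macaulay, and it is smooth if $\rho\le2$. It is irreducible if $s\ge0$ and $\rho\ge1$.
\end{thm}

Thus the description of the singular locus in \cite{cop} extends to any number of points whenever $\rho\le 3s+8$. The full Gieseker-Petri theorem would assert that $Z$ can be taken empty for all $\rho$. We do not prove this, and Theorems~\ref{t:curves} and~\ref{t:coh} do not require it.

We now outline the proofs. Section~\ref{sec:prelim} collects preliminaries on Schubert conditions. In Section~\ref{sec:cusp} we specialize to a rational cuspidal curve, as in \cite{eh-cusp}. There a failure of transversality at a series $(L,V)$ gives an integral operator, and applying it to $V$ produces three new sections of $L$. A parameter count shows that such sections exist only in codimension at least $3(s+3)$. The first step uses the Petri map and its derivative, as in Arbarello-Cornalba \cite{ac}, and is similar in spirit to Lazarsfeld's passage from Petri relations to endomorphisms \cite{laz}. The second was suggested by Darboux transformations of Wilson's adelic Grassmannian \cite{wilson}.

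In Section~\ref{sec:flags} we split off one elliptic curve at a time. We follow a flag of sections through the degeneration, which gives an explicit flat limit and an induction for the individual cohomology groups. The main theorems are deduced in Section~\ref{sec:final}.

\bigskip
\noindent{\bf Notational conventions.}
\begin{itemize}
\item We work over $\CC$, except in the last assertion of Theorem~\ref{t:coh}(1). We write $k=r+1$.
\item A ramification sequence $\alpha=(\alpha_0,\dots,\alpha_r)$ is nondecreasing, with vanishing orders $\alpha_i+i$. Read backwards, it is a partition. The standard basis of $\ZZ^k$ is $e_0,\dots,e_r$.
\item For a linear series $\ell$ on a pointed curve, $\rho(\ell)$ is the number $\rho$ computed from the \emph{exact} ramification of $\ell$ at the marked points.
\item We add marked points with $\alpha^j=0$ whenever stability requires it.
\end{itemize}

\section{Ramification conditions and Schubert varieties}\label{sec:prelim}

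In this section we recall the local equations of $\Ga(X,\bp)$ and prove three lemmas for later use.

Fix a large integer $N>d$. Let $\Gr$ be the Grassmannian of $k$-planes in $\CC[\xi]/(\xi^N)$, and let $\Gamma$ be the group of linear automorphisms of $\CC[\xi]/(\xi^N)$ preserving every ideal. The $\Gamma$-orbits in $\Gr$ are the Schubert cells. Their closures $\Omega_\alpha$ have codimension $|\alpha|$. They are normal and Cohen-Macaulay, have rational singularities, and are smooth in codimension two.

By a \emph{family over} a smooth variety $B$ we mean a flat family $\pi$ of integral projective curves of arithmetic genus $g$ with $n$ distinct smooth marked points, together with a flat family $\cL$ of rank one torsion-free sheaves of Euler characteristic $d+1-g$. Let $\cG\to B$ be the scheme of pairs $\ell=(b,V)$, where $V\subset H^0(\cL_b)$ has dimension $k$. Working locally on $B$, choose a relative effective divisor $H$ of large degree avoiding the marked and singular points. In the Grassmann bundle $\mathbb G$ of $k$-planes in $\pi_*\cL(H)$, the scheme $\cG$ is defined by the vanishing of the restriction to $H$. After trivializing the bundles involved, this restriction and the jets at the marked points define, near any $\ell\in\cG$, a morphism
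\begin{equation}\label{eq:Phi}
\Phi\colon\mathbb G\longrightarrow\mathbb A^{k\deg H}\times\Gr^n .
\end{equation}
The series with ramification at least $\ba$ form the scheme $\cG^\ba=\Phi^{-1}(0\times\prod\Omega_{\alpha^j})$. Its components have dimension at least $\dim B-g+\rho$, and it is Cohen-Macaulay where equality holds. For a fixed smooth curve and $B=\Pic^d(X)$ we recover $\Ga(X,\bp)$.

\begin{defn}
A point $\ell\in\cG$ is \emph{transverse over $B$} if $\Phi$ is transverse at $\ell$ to the $\Gamma^n$-orbit of $\Phi(\ell)$. Equivalently, the scheme of series with the same exact ramification as $\ell$ is smooth of dimension $\dim B-g+\rho(\ell)$ at $\ell$. A series on a smooth pointed curve is \emph{unobstructed} if it is transverse over $\Pic^d(X)$.
\end{defn}

\begin{lemma}\label{l:transverse}
The transverse points form an open subset of $\cG$, on which $\cG^\ba$ is smoothly equivalent to $\prod\Omega_{\alpha^j}$. If a point becomes transverse after a base change $B'\to B$ with $B'$ smooth, then it is transverse over $B$.
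\end{lemma}

\begin{proof}
Transversality says that the map $\mathbb G\times\Gamma^n\to\mathbb A^{k\deg H}\times\Gr^n$ induced by $\Phi$ is smooth at $(\ell,1)$. This is an open condition, and the preimage of $0\times\prod\Omega_{\alpha^j}$ under this map is $\cG^\ba\times\Gamma^n$. A base change cannot enlarge the image of the differential, which gives the last assertion.
\end{proof}

\begin{lemma}\label{l:wronski}
On a smooth curve $X$, only finitely many $g^r_d$s have a given ramification divisor. A closed subset of $G^r_d(X)$ of dimension $m$ contains a series ramified at any $m$ given points.
\end{lemma}

\begin{proof}
The ramification divisor of $(L,V)$ is the divisor of the Wronskian $\Wr(V)$, a section of $L^k\otimes\omega_X^{k(k-1)/2}$. It determines $L$ up to finitely many choices. For fixed $L$, the Wronskian is a morphism from a Grassmannian to a projective space given by linear forms in the Pl\"ucker coordinates, so it is finite. Hence $G^r_d(X)$ is finite over a symmetric power of $X$. The divisors containing a given point form an ample divisor in that symmetric power, and the second assertion follows.
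\end{proof}

The next lemma adapts an argument of Brion \cite{brion}. It is important that the flags are allowed to be special.

\begin{lemma}\label{l:kodaira}
Let $Y$ be an intersection of Schubert varieties in a Grassmannian, with respect to arbitrary flags. If $Y$ has the expected dimension $m$, then $H^j(Y,\cO(-1))=0$ for $j<m$.
\end{lemma}

\begin{proof}
Let $\Omega_1,\dots,\Omega_n$ be the Schubert varieties, let $P$ be the product of $n$ copies of the general linear group, and let
$$\mathcal Y=\{(V,h_1,\dots,h_n): V\in h_j\Omega_j\text{ for all }j\}\xrightarrow{\ \pi\ }P .$$
The map $(V,h)\mapsto(h_j^{-1}V)_j$ from $\mathcal Y$ to $\prod\Omega_j$ is smooth with irreducible fibers. So $\mathcal Y$ is irreducible with rational singularities. The pullback of $\cO(1)$ to a resolution of $\mathcal Y$ is nef and big over $P$. The relative Kawamata-Viehweg vanishing theorem therefore gives $R^i\pi_*(\omega_{\mathcal Y}(1))=0$ for $i>0$. Near the fiber $Y$, the map $\pi$ is flat with Cohen-Macaulay fibers, because $Y$ has the expected dimension. By base change, $H^i(Y,\omega_Y(1))=0$ for $i>0$. Now apply Serre duality.
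\end{proof}

\section{Linear series on rational cuspidal curves}\label{sec:cusp}

The goal of this section is Corollary~\ref{c:unobstructed}, which says that on a general pointed curve every series with $\rho(\ell)<3(s+3)$ is unobstructed.

Choose distinct points $z_1,\dots,z_g,p_1,\dots,p_n$ of the affine line, and let $X_0$ be obtained from $\PP^1$ by creating an ordinary cusp at each $z_j$. Let $P_d$ be the space of polynomials of degree at most $d$. The line bundles $L$ of degree $d$ on $X_0$ are parametrized by $\gamma\in\CC^g$, in such a way that
$$H^0(X_0,L)=\{f\in P_d:\varphi_1(f)=\dots=\varphi_g(f)=0\},\qquad \varphi_j(f)=f'(z_j)+\gamma_jf(z_j).$$
Letting the $z_j$, $\gamma_j$ and $p_j$ all vary, we obtain a family over an open subset $B_0\subset\CC^{2g+n}$.

\begin{prop}\label{p:operator}
If $(L,V)$ is not transverse over $B_0$, then $k\ge3$ and $h^0(X_0,L)\ge k+3$.
\end{prop}

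\begin{proof}
We first write down the failure of transversality. Let $w_{0j},\dots,w_{rj}$ be a basis of $V$ with distinct vanishing orders $a_{0j},\dots,a_{rj}$ at $p_j$. A conormal vector at $V$ to the Schubert cell defined by $p_j$ has the form $\sum_iw_{ij}\otimes\psi_{ij}$, where $\psi_{ij}\in P_d^*$ annihilates $V$ and all polynomials vanishing to order at least $a_{ij}$ at $p_j$. In $B_0\times\Gr(k,P_d)$, the series with the same ramification as $(L,V)$ are defined by these Schubert conditions and the equations $\varphi_j|_V=0$. By hypothesis, the differentials of these conditions are dependent. So there are $u_j\in V$ and $\psi_{ij}$ as above, not all zero, such that
\begin{gather}
\sum_{j=1}^gu_j\otimes\varphi_j+\sum_{j=1}^n\sum_iw_{ij}\otimes\psi_{ij}=0\quad\text{in }V\otimes P_d^*,\label{eq:relV}\\
u_j(z_j)=0,\qquad u_j''(z_j)+\gamma_ju_j'(z_j)=0,\qquad\sum_i\psi_{ij}(w_{ij}')=0.\label{eq:relB}
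\end{gather}
Here \eqref{eq:relV} comes from varying $V$, and the three equations \eqref{eq:relB} from varying $\gamma_j$, $z_j$ and $p_j$. Since also $\varphi_j(u_j)=0$, the polynomial $u_j$ vanishes to order at least $3$ at $z_j$.

Each functional $\psi$ in \eqref{eq:relV} is attached to a point $x$, namely $z_j$ or $p_j$. Write it as $\psi(f)=\Res_x(t_\psi f\,dy)$, where $t_\psi$ is a polynomial in $(y-x)^{-1}$ without constant term. The pole of $t_{\varphi_j}$ has order $2$, and that of $t_{\psi_{ij}}$ has order at most $a_{ij}$. Fix a basis $v_0,\dots,v_r$ of $V$, and define rational functions $t_0,\dots,t_r$ by
$$\sum_iv_i\otimes t_i=\sum_ju_j\otimes t_{\varphi_j}+\sum_{i,j}w_{ij}\otimes t_{\psi_{ij}}\quad\text{in }V\otimes\CC(y).$$
They are not all zero, since terms attached to different points have different poles. By \eqref{eq:relV} and the residue theorem, $t_i=O(y^{-d-2})$ at infinity.

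Put $\mu_l=\sum_iv_i^{(l)}t_i$ for $l\ge0$. We claim that
\begin{equation}\label{eq:mu}
\mu_0=\mu_1=0 .
\end{equation}
Both functions vanish at infinity. Both are regular at $z_j$, because $u_j$ vanishes there to order at least $3$. At $p_j$, the bound on the pole of $t_{\psi_{ij}}$ shows that $\mu_0$ is regular and that $\mu_1$ has at most a simple pole. Its residue is $\sum_i\psi_{ij}(w'_{ij})=0$. This proves \eqref{eq:mu}.

For $f\in V$, the form $t_if\,dy$ has no residues, since all our functionals annihilate $V$. Let $F_i$ be its rational primitive vanishing at infinity, and define
$$Kf=\sum_iv_iF_i .$$
We claim that $Kf\in H^0(X_0,L)$. A primitive of $t_{\psi_{ij}}f$ has a pole of order at most $a_{ij}$, so $Kf$ is regular at $p_j$. Near $z_j$, write $\sum v_i\otimes t_i=u_j\otimes t_{\varphi_j}+\sum v_i\otimes\tilde t_i$ with the $\tilde t_i$ regular. Then
$$Kf=u_jF+\sum_iv_i\tilde F_i,\qquad F'=t_{\varphi_j}f,\quad \tilde F_i'=\tilde t_if .$$
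The function $F$ has at most a simple pole, so $u_jF$ vanishes to order at least $2$. Thus $Kf$ is regular at $z_j$, and
$$\varphi_j(Kf)=\sum_i\varphi_j(v_i)\tilde F_i(z_j)+f(z_j)\sum_iv_i(z_j)\tilde t_i(z_j).$$
The first sum is zero, and so is the second, because $\sum v_i\tilde t_i=\mu_0-u_jt_{\varphi_j}$ vanishes at $z_j$. Finally, $Kf=O(y^d)$ at infinity. This proves the claim.

It remains to show that $K(V)$ has dimension at least $3$ modulo $V$. The Wronskian matrix of the $v_i$ is invertible over $\CC(y)$, so $\mu_l\ne0$ for some $l\le k-1$. Let $l_0$ be the least such $l$. By \eqref{eq:mu} we have $l_0\ge2$, and hence $k\ge3$. Induction on $m$ gives
$$(Kf)^{(m)}=\sum_iv_i^{(m)}F_i+\sum_{l<m}(\mu_lf)^{(m-1-l)} .$$
Let $D_0$ be the monic differential operator of order $k$ with kernel $V$. The last formula shows that $D_0(Kf)=D_1f$ for all $f\in V$, where $D_1$ is a differential operator of order $k-1-l_0\le k-3$ with leading coefficient $\mu_{l_0}\neq0$. If $Kf\in V$ then $D_1f=0$, and these $f$ form a space of dimension at most $k-3$. So $V\to H^0(X_0,L)/V$, $f\mapsto Kf$, has rank at least $3$.
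\end{proof}

Next we show that extra sections occur in no less than the expected codimension.

\begin{prop}\label{p:count}
Let $k\ge2$, fix $p_1,\dots,p_n$, and let $z_1,\dots,z_g$ be general. If $\ell=(L,V)$ is a $g^r_d$ on $X_0$ with $L$ invertible and $h^0(X_0,L)=k+m$, where $m\ge1$, then
$$\rho(\ell)\ge m(m+s).$$
\end{prop}

\begin{proof}
Put $W=H^0(X_0,L)$ and $h=h^1(X_0,L)=m+s$. We will show that the tuples $z$ admitting a series with given $m$ and $\rho(\ell)$ depend on at most $g+\rho(\ell)-mh$ parameters. For a general $z$ to occur, this number must be at least $g$, which is the assertion. To count parameters, we attach auxiliary data to $(z,L,V)$ from which $z$ can be recovered. The vanishing orders introduced below take finitely many values, and we regard them as fixed.

For $x\in\PP^1$, let $M_x$ be the completed stalk of $L$, viewed inside that of $\cO_{\PP^1}(d)$. Let $A_x\subset C_x\subset I_x$ be the sets of vanishing orders of $V\subset W\subset M_x$. Thus $I_x=\{0,2,3,\dots\}$ at a cusp, and $I_x=\{0,1,2,\dots\}$ elsewhere. The divisors
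$$R_V=\operatorname{div}\Wr(V)-(k-1)\sum z_j,\qquad R_W=\operatorname{div}\Wr(W)-(k+m-1)\sum z_j$$
on $\PP^1$ are effective, of degrees $g-ks$ and $g-(k+m)h$. Explicitly,
\begin{equation}\label{eq:RW}
\mult_xR_W=\#\{(c,c')\in(I_x\setminus C_x)\times C_x: c<c'\}+\epsilon_x,
\end{equation}
where $\epsilon_x=1$ if $x$ is a cusp and $0\notin C_x$, and $\epsilon_x=0$ otherwise. Let $\Sigma$ consist of the marked points and the supports of $R_V$ and $R_W$.

Fix a basis $v_0,\dots,v_r$ of $V$, and consider the differential operator
$$Df=\frac{\Wr(v_0,\dots,v_r,f)}{\prod_j(y-z_j)^k}.$$
It has kernel $V$, and it takes rational sections of $\cO(d)$ to rational sections of $\cO(d')$, where $d'=(k+1)(d-k)-kg$. Put
$$U=D(W),\qquad Y_x=D(M_x).$$
If $f$ has order $c\notin A_x$ at $x$, then $Df$ has order $c+\delta_x$. Here $\delta_x=\sum_{a\in A_x}a-\binom{k+1}2$ at a smooth point, and $\delta_x$ is $k$ less than this at a cusp. Hence the sets of orders of $U$ and $Y_x$ are $(C_x\setminus A_x)+\delta_x$ and $(I_x\setminus A_x)+\delta_x$, and $Y_x$ contains all series of sufficiently large order. In particular, $Y_x$ is the whole completed stalk of $\cO(d')$ when $x$ is not in the support of $R_V$, and $U$ is regular and unramified outside $\Sigma$. Both statements hold at the cusps too.

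We now count the parameters for $(\Sigma,U,(Y_x)_x)$. Given $\Sigma$, there are finitely many choices for $U$, by Lemma~\ref{l:wronski}. Given $U$, the space $Y_x/U$ lies in a Schubert cell of subspaces of $\CC((\xi))/U$, where $\xi$ is a local coordinate at $x$. After subtracting $\delta_x$ from all orders, the pivots of its echelon form are indexed by $I_x\setminus C_x$, and the other columns by $A_x\cup(\ZZ\setminus I_x)$. The dimension of the cell is therefore
$$\#\{(c,c')\in(I_x\setminus C_x)\times A_x: c<c'\}+\epsilon_x\ \le\ \mult_xR_W ,$$
by \eqref{eq:RW}. So a marked point contributes at most $\mult_xR_W$ parameters. An unmarked point of $\Sigma$ contributes one more, for its position. Its total contribution is at most $\mult_xR_V+\mult_xR_W$: this is clear if $\mult_xR_V>0$, and otherwise $Y_x$ contributes nothing and $\mult_xR_W\ge1$. The part of $R_V$ away from the marked points has degree $\rho(\ell)$. Altogether we have at most
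\begin{equation}\label{eq:params}
\rho(\ell)+g-(k+m)h
\end{equation}
parameters.

Finally, let $D^*$ be the formal adjoint of $D$, which takes rational sections of $\omega_{\PP^1}(-d')$ to rational sections of $\omega_{\PP^1}(-d)$. It satisfies $\Res_x(t\,Df)=\Res_x(f\,D^*t)$. The space
$$Y^\perp=\{t:\Res_x(t\,Y_x)=0\text{ for all }x\in\PP^1\}$$
depends only on the $Y_x$. It is the preimage under $D^*$ of
$$\{t':\Res_x(t'M_x)=0\text{ for all }x\}=H^0(X_0,\omega_{X_0}\otimes L^{-1}),$$
which has dimension $h$. The kernel of $D^*$ on rational sections has dimension $k$, since it is spanned by the Wronskians of $k-1$ of the $v_i$, multiplied by a common rational function. So $\dim Y^\perp\le k+h$, and the choice of $\ker D^*\subset Y^\perp$ costs at most $kh$ further parameters.

This kernel determines $D^*$ up to left multiplication by a rational function. It therefore determines $D$ up to right multiplication by a rational function, and $V$ up to its base divisor. That divisor is supported in $\Sigma$ and has bounded degree, so finitely many choices remain for $V$. Since $k\ge2$, the $z_j$ are among the zeros of $\Wr(V)$. Adding $kh$ to \eqref{eq:params} gives the bound $g+\rho(\ell)-mh$.
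\end{proof}

\begin{cor}\label{c:unobstructed}
On a general $n$-pointed smooth curve of genus $g$, every $g^r_d$ $\ell$ with $\rho(\ell)<3(s+3)$ is unobstructed.
\end{cor}

\begin{proof}
Choose the cusps so that Proposition~\ref{p:count} holds, in all degrees at most $d$, for $X_0$ and all its partial normalizations. Let $T$ be the smooth base of a versal deformation of $(X_0,\bp)$. Its general point is a general smooth pointed curve. Let $B\to T$ be the relative compactified Picard scheme of degree $d$. It is proper over $T$ and carries a universal sheaf \cite{ak}. The compactified Picard scheme of a versal family of integral curves with planar singularities has smooth total space \cite[\S B]{fgs}. So, after shrinking $T$, we have a family over the smooth variety $B$.

We claim that every $\ell=(L,V)$ on $X_0$ with $\rho(\ell)<3(s+3)$ is transverse over $B$. Suppose that $L$ fails to be invertible at exactly $e$ cusps. Then it is the direct image of a line bundle of degree $d-e$ on the partial normalization of genus $g-e$. Passing to this line bundle preserves $s$, the sections and the ramification, and lowers $\rho(\ell)$ by $e$. The family $B_0$ for the partial normalization gives, by direct image, a family on $g$-cuspidal curves, which is locally pulled back from $B$. If $\ell$ is not transverse over $B$, it is not transverse over $B_0$, by Lemma~\ref{l:transverse}. Proposition~\ref{p:operator} then gives $k\ge3$ and $h^0(L)=k+m$ with $m\ge3$. Since $m+s=h^1(L)\ge0$, Proposition~\ref{p:count} yields
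$$\rho(\ell)-e\ge m(m+s)\ge3(s+3),$$
a contradiction.

Now fix $\ba$ with $\rho<3(s+3)$. All points of $\cG^\ba$ over $X_0$ are transverse over $B$. By properness, the same holds at all points of $\cG^\ba$ after shrinking $T$. The open subscheme with ramification exactly $\ba$ is then smooth of dimension $\dim T+\rho$. By generic smoothness, its general fiber over $T$ is empty or smooth of dimension $\rho$. Only finitely many $\ba$ can occur, so the corollary follows.
\end{proof}

\section{Flags of sections and an elliptic tail}\label{sec:flags}

In this section we study cohomology by induction on the genus. Fix $r$ and $\ba$, and let $(X,\bp,q)$ be a general curve of genus $g$ with one additional marked point $q$. We replace the Schubert condition at $q$ by its Kempf-Laksov resolution \cite{kl}.

\begin{defn}
Let $\nu\in\ZZ^k$ be such that the sequence $\nu_i+i$ is nondecreasing. Choose $d$ so that the integers $a_i=\nu_i+i-s$ are nonnegative. Let $F_g(\nu)$ be the scheme of series $(L,V)\in\Ga(X,\bp)$ together with a complete flag
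$$V=V_0\supset V_1\supset\dots\supset V_r\supset V_{r+1}=0,\qquad V_i\subset H^0(X,L(-a_iq)).$$
On it, let $\tau_i$ be the line bundle with fiber $(V_i/V_{i+1})\otimes L|_q^{-1}$. Put $\rho_g(\nu)=g-|\ba|-\sum\nu_i$.
\end{defn}

Twisting by $q$ shows that these objects do not depend on $d$. We call $\nu$ a \emph{weight} if it is itself nondecreasing. If $\nu$ is a weight, then $F_g(\nu-e_i)$ is defined for every $i$.

\begin{lemma}\label{l:F}
The scheme $F_g(\nu)$ is empty or Cohen-Macaulay of pure dimension $\rho_g(\nu)$. If $\nu$ is a weight, then the following hold.
\begin{enumerate}
\item The derived direct image of $\cO_{F_g(\nu)}$ in $\Ga(X,\bp)$ is the structure sheaf of the scheme of series with vanishing at least $(a_0,\dots,a_r)$ at $q$.
\item $F_g(\nu)$ is a Cartier divisor in $F_g(\nu-e_i)$, with ideal sheaf isomorphic to $\tau_i$.
\item If $\nu-e_i$ is not a weight, then forgetting $V_i$ makes $F_g(\nu-e_i)$ a $\PP^1$-bundle. On its fibers $\tau_i$ has degree $-1$, $\tau_{i-1}$ has degree $1$, and the other $\tau_j$ have degree $0$.
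\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=\Ga(X,\bp)$. Locally on $G$, taking jets at $q$ and translating gives a map $G\times\Gamma\to\Gr$. Its source is Cohen-Macaulay. By the Eisenbud-Harris dimension theorem for $(X,\bp,q)$, its fibers have the expected dimension. So it is flat. The variety of flags with $V_i\subset(\xi^{a_i})$ is a tower of projective bundles of dimension $\dim\Gr-\sum(a_i-i)$, and it maps $\Gamma$-equivariantly to $\Gr$. Its base change to $G\times\Gamma$ is $F_g(\nu)\times\Gamma$. When $\nu$ is a weight, this tower is a resolution of a Schubert variety, which has rational singularities. Flat base change gives the first assertion and (1).

In $F_g(\nu-e_i)$, the subscheme $F_g(\nu)$ is defined by the vanishing of one Taylor coefficient on $V_i/V_{i+1}$, which is a section of $\tau_i^{-1}$. It is a nonzerodivisor by the first assertion, proving (2). In case (3) we have $a_i-1=a_{i-1}$, so the condition on $V_i$ follows from the condition on $V_{i-1}$. Thus $V_i/V_{i+1}$ is an arbitrary line in $V_{i-1}/V_{i+1}$.
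\end{proof}

Now suppose $g\ge1$. Let $(X',\bp,q')$ be a general pointed curve of genus $g-1$. Attach an elliptic curve $E$ at $q'$, and choose $q\in E$ with $q-q'$ not torsion. Let $\mathcal X\to T$ be a general one-parameter smoothing of this pointed curve, with regular total space and special fiber over $0\in T$. We shrink $T$ freely. Let $\cJ\to T$ be the smooth proper scheme of line bundles having degree $d$ on $X'$ and degree $0$ on $E$. Its special fiber is $\hat E\times J'$, where $\hat E=\Pic^0(E)$ and $J'=\Pic^d(X')$.

\begin{prop}\label{p:degeneration}
For every weight $\nu$ there is a flat proper family $\cF\to T$, mapping to $\cJ$, whose general fiber is $F_g(\nu)$. Its special fiber is
$$\cF_0=\bigl(\hat E\times F_{g-1}(\nu)\bigr)\ \cup\ \bigcup_{i=0}^r\bigl(\{y_i\}\times F_{g-1}(\nu-e_i)\bigr)$$
for distinct points $y_i\in\hat E$, and there is an exact sequence
\begin{equation}\label{eq:ses}
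0\longrightarrow\bigoplus_{i=0}^r\tau_i|_{F_{g-1}(\nu-e_i)}\longrightarrow\cO_{\cF_0}\longrightarrow\cO_{\hat E\times F_{g-1}(\nu)}\longrightarrow0 .
\end{equation}
The bundles $\tau_j$ extend to $\cF$. On each piece of $\cF_0$, the extension restricts to $\eta\boxtimes\tau_j$, where $\eta$ is a fixed nontorsion line bundle of degree $0$ on $\hat E$.
\end{prop}

\begin{proof}
Let $\cL$ be a Poincar\'e bundle on $\mathcal X\times_T\cJ$. Let $Q$ be the Cartier divisor on $\mathcal X$ that is the sum of $E$ and the section through $q$. If $\cL$ restricts to $(L',L_E)$ on $X'\cup E$, then $\cL(-aQ)$ restricts to
$$L'(-aq')\ \text{ on }X',\qquad L_E(aq'-aq)\ \text{ on }E .$$
Let $\cS_a\to\cJ$ be the linear scheme of sections of $\cL(-aQ)$. As in Section~\ref{sec:prelim}, it is cut out by linear equations in a vector bundle whose rank exceeds the number of equations by $d-a+1-g$. A section of a degree $0$ bundle on $E$ vanishing at $q'$ is zero, so a section on $X'\cup E$ is determined by its restriction to $X'$. Hence the natural linear maps $\cS_{a+1}\to\cS_a$ are injective on all fibers. By Nakayama's lemma they are closed immersions.

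Let $\cF$ be the scheme of flags $V_0\supset\dots\supset V_r$ of spaces of sections of $\cL$ such that $V_i$ lies in $\cS_{a_i}$ and $V_0$ has ramification at least $\ba$ along $\bp$. It is closed in a flag bundle over $\cJ$, hence proper over $T$. The bundles $\tau_j$ are defined on it by the same formula as before. Choosing a basis $f_0,\dots,f_r$ with $V_i=\langle f_i,\dots,f_r\rangle$ gives a principal bundle over $\cF$ for the triangular group. This bundle is the locus in $\cS_{a_0}\times_\cJ\dots\times_\cJ\cS_{a_r}$ where the $f_i$ are independent and satisfy the Schubert conditions along $\bp$. Counting conditions, we see that $\cF$ has dimension at least $\rho_g(\nu)+1$ everywhere, and is Cohen-Macaulay where equality holds.

We next find the equations of $\cF_0$. Let $y_i=[\cO_E(a_iq-a_iq')]$. These points are distinct, since the $a_i$ are distinct and $q-q'$ is not torsion. The bundle $L_E((a_i+1)q'-a_iq)$ has a unique section up to scale, whose value at $q'$ vanishes simply at $L_E=y_i$ and nowhere else. It follows that evaluation at $q'$ identifies the scheme of sections of $L_E(a_iq'-a_iq)$ with the subscheme $\{v:u_iv=0\}$ of a line bundle on $\hat E$, where $u_i$ is a local equation of $y_i$. Thus $\cF_0$ is defined by the conditions
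$$f_i\in H^0(X',L'(-a_iq')),\qquad u_i\,\theta_i=0\qquad(0\le i\le r),$$
together with those at $\bp$, where $\theta_i$ is the Taylor coefficient of order $a_i$ of $f_i$ at $q'$.

On $X'$ the number $s$ is smaller by one, so the vanishing sequence $(a_j+1)_j$ corresponds to $\nu$. Away from the $y_i$, the equations therefore define $\hat E\times F_{g-1}(\nu)$. Near $y_i$, they define the divisor $u_i\theta_i=0$ in $\hat E\times F_{g-1}(\nu-e_i)$. By Lemma~\ref{l:F}(2), $(\theta_i)/(u_i\theta_i)$ is the sheaf $\tau_i$ on $\{y_i\}\times F_{g-1}(\nu-e_i)$. This gives the description of $\cF_0$ and the sequence \eqref{eq:ses}.

In particular $\dim\cF_0\le\rho_{g-1}(\nu-e_i)=\rho_g(\nu)$. So $\cF$ is Cohen-Macaulay and flat over $T$ near $\cF_0$. Finally, $\eta$ is the bundle on $\hat E$ with fiber $L_E|_{q'}\otimes L_E|_q^{-1}$. It has degree $0$, and is nontorsion because $q-q'$ is.
\end{proof}

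We use this degeneration first for weights with a negative entry. For such a weight, put $M_\nu=\bigotimes_{\nu_i<0}\tau_i$.

\begin{prop}\label{p:vanishing}
If $\nu$ is a weight with $\nu_0<0$, then $H^j(F_g(\nu),M_\nu)=0$ for $j<\rho_g(\nu)$.
\end{prop}

\begin{proof}
Suppose first that $g=0$, and put $q=\infty$. The elements of $V_i$ are polynomials of degree at most $r-i-\nu_i$. If $\nu_r>0$, then $F_0(\nu)$ is empty. Otherwise, let $l$ be the number of negative entries of $\nu$. Then $V_l$ is the fixed space of polynomials of degree at most $r-l$, so $M_\nu\cong\det V$ is the pullback of $\cO(-1)$ from the Grassmannian. The assertion follows from Lemmas~\ref{l:F}(1) and~\ref{l:kodaira}.

Now let $g\ge1$ and write $\rho=\rho_g(\nu)$. By semicontinuity it suffices to prove the vanishing on $\cF_0$. Tensor \eqref{eq:ses} with $M_\nu$. The right-hand term has no cohomology, since positive powers of $\eta$ have none. It remains to show, for each $i$, that
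$$H^j(F_{g-1}(\nu-e_i),M_\nu\otimes\tau_i)=0\qquad(j<\rho).$$

\emph{Case (a): $\nu-e_i$ is not a weight.} Then $\nu_{i-1}=\nu_i$, so $M_\nu$ involves both or neither of $\tau_{i-1}$ and $\tau_i$. By Lemma~\ref{l:F}(3), $M_\nu\otimes\tau_i$ has degree $-1$ on the fibers of a $\PP^1$-bundle. It has no cohomology.

\emph{Case (b): $\nu-e_i$ is a weight and $\nu_i=0$.} Then $M_\nu\otimes\tau_i=M_{\nu-e_i}$, and the induction hypothesis applies.

\emph{Case (c): $\nu-e_i$ is a weight and $\nu_i\ne0$.} Then $M_\nu=M_{\nu-e_i}$, and Lemma~\ref{l:F}(2) gives an exact sequence
$$0\to M_\nu\otimes\tau_i\to M_{\nu-e_i}\to M_\nu|_{F_{g-1}(\nu)}\to0 .$$
By induction, the middle term has no cohomology below degree $\rho$, and the last has none below degree $\rho-1$. The required vanishing follows.
\end{proof}

\begin{prop}\label{p:lefschetz}
Suppose $s\ge0$, and let $G=\Ga(X,\bp)$ for a general pointed curve. Then $H^j(\Pic^d(X),\cO)\to H^j(G,\cO_G)$ is bijective for $j<\rho$ and injective for $j=\rho$.
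\end{prop}

\begin{proof}
We abbreviate $H^j(Y,\cO_Y)$ to $H^j(Y)$, and argue by induction on $g$, for all $n$ and $\ba$ at once. If $s=0$ and $|\ba|=0$, then $G=G^r_{g+r}(X)$ is smooth by Gieseker's theorem \cite{gieseker} and maps birationally onto $\Pic^d(X)$. The assertion holds in this case. In every other case, there is a marked point $p_m$ such that the weight $\nu=\alpha^m+(s,\dots,s)$ is nonzero. Call this point $q$ and remove it from $\bp$. By Lemma~\ref{l:F}(1), we may replace $G$ by $F_g(\nu)$. If $g=0$ then $\rho<0$ and there is nothing to prove, so let $g\ge1$.

The assertion says that the cone of $R\Gamma(\Pic^d(X),\cO)\to R\Gamma(F_g(\nu),\cO)$ has no cohomology in degrees below $\rho$. Since $\cJ$ and $\cF$ are flat and proper over $T$, these cones are the fibers of a perfect complex on $T$. By semicontinuity, it suffices to prove the assertion for $\cF_0\to\hat E\times J'$.

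By Lemma~\ref{l:F}(1), the induction hypothesis applies to $F_{g-1}(\nu')$ for every weight $\nu'$ with nonnegative entries. We claim that
\begin{equation}\label{eq:tau}
H^j(F_{g-1}(\nu-e_i),\tau_i)=0\qquad\text{for all $i$ and all }j<\rho .
\end{equation}
If $\nu-e_i$ is not a weight, this follows from Lemma~\ref{l:F}(3). If it is a weight with a negative entry, then $i=0$ and $M_{\nu-e_0}=\tau_0$, so Proposition~\ref{p:vanishing} applies. If it is a nonnegative weight, then by induction $H^j(F_{g-1}(\nu-e_i))\to H^j(F_{g-1}(\nu))$ is bijective for $j<\rho-1$ and injective for $j=\rho-1$. Then \eqref{eq:tau} follows from Lemma~\ref{l:F}(2).

By \eqref{eq:ses} and \eqref{eq:tau}, restriction gives an injection
$$H^j(\cF_0)\hookrightarrow H^j(F_{g-1}(\nu))\ \oplus\ \bigl(H^1(\hat E)\otimes H^{j-1}(F_{g-1}(\nu))\bigr)\qquad(j<\rho).$$
By induction, the second summand is $H^1(\hat E)\otimes H^{j-1}(J')$. Let $i$ be the first index with $\nu_i>0$, so that $\nu-e_i$ is a nonnegative weight. The first component of our map is restriction to $\{y_i\}\times F_{g-1}(\nu)$. It therefore factors through $H^j(F_{g-1}(\nu-e_i))=H^j(J')$. Hence $H^j(\hat E\times J')\to H^j(\cF_0)$ is surjective for $j<\rho$.

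Finally, let $j\le\rho$, and consider a class in $H^j(J')\oplus(H^1(\hat E)\otimes H^{j-1}(J'))$ that vanishes on $\cF_0$. Its first component vanishes, by restriction to $\{y_i\}\times F_{g-1}(\nu-e_i)$ and induction. Its second component vanishes, by restriction to $\hat E\times F_{g-1}(\nu)$ and induction. This proves injectivity.
\end{proof}

\section{Proofs of the main theorems}\label{sec:final}

We now combine the results of Sections~\ref{sec:cusp} and~\ref{sec:flags}.

\begin{proof}[Proof of Theorem~\ref{t:coh}]
For a weight $\nu$, write $\chi_g^\ba(\nu)=\chi(F_g(\nu),\cO)$. Since $\chi(\hat E,\cO)=0$, Proposition~\ref{p:degeneration} and Lemma~\ref{l:F} give
\begin{equation}\label{eq:recursion}
\chi^\ba_g(\nu)=\sum_{i:\ \nu-e_i\text{ a weight}}\bigl(\chi^\ba_{g-1}(\nu-e_i)-\chi^\ba_{g-1}(\nu)\bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:linear}
\chi_g^\ba(\nu)=\sum_\lambda(-1)^{|\lambda|-|\ba|}c_\lambda\,\chi_g^{\lambda}(\nu),
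\end{equation}
where on the right the points $\bp$ are replaced by a single point with ramification $\lambda$. For $g=0$, each term is the Euler characteristic of a proper intersection of Schubert varieties. These varieties are Cohen-Macaulay, so the class of the intersection in $K$-theory is the product of their classes. Thus \eqref{eq:linear} follows from \eqref{eq:c}. The recursion \eqref{eq:recursion} is linear and independent of $\ba$, so \eqref{eq:linear} holds for all $g$. Taking $\nu=(s,\dots,s)$, which imposes no condition at $q$, and applying Theorem~\ref{t:cp}, we obtain the formula in (1).

The construction \eqref{eq:Phi} also works over $\ZZ$. Consider the open substack of $\mathcal M_{g,n}$ over $\ZZ$ on which $G$ is empty or has dimension $\rho$. It is regular and irreducible. Over it the universal scheme is proper and Cohen-Macaulay with fibers of the expected dimension, hence flat. So the Euler characteristic is constant there. This completes the proof of (1).

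The first assertion of (2) is Proposition~\ref{p:lefschetz}, and it gives $h^j(G,\cO_G)=\binom gj$ for $j<\rho$. When $s\ge0$ we have $|\sigma(\lambda)|=|\lambda|+ks$, so (1) becomes
\begin{equation}\label{eq:positive}
\chi(G,\cO_G)=(-1)^\rho\sum_\lambda c_\lambda\, f_g^{\sigma(\lambda)} .
\end{equation}
The value of $h^\rho$ follows, because $\sum_{j<\rho}(-1)^j\binom gj=(-1)^{\rho-1}\binom{g-1}{\rho-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:petri}]
Let $Z\subset G$ be the set of obstructed series. By Lemma~\ref{l:transverse}, it is closed, and $G\setminus Z$ is smoothly equivalent to $\prod\Omega_{\alpha^j}$. Suppose that $Z$ is nonempty, of dimension $m$, and choose general points $q_1,\dots,q_m\in X$. By Lemma~\ref{l:wronski}, some $\ell\in Z$ is ramified at all of them. Marking further points only adds factors to the target of $\Phi$, so $\ell$ is obstructed on the general pointed curve $(X,\bp,q_1,\dots,q_m)$. On this curve $\rho(\ell)\le\rho-m$. Corollary~\ref{c:unobstructed} gives $\rho-m\ge3(s+3)$, as required.

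Since $s\ge-2$, it follows that $G$ is smooth in codimension two. It is Cohen-Macaulay because it has the expected dimension, so it is normal by Serre's criterion. If $s\ge0$ and $\rho\ge1$, then $h^0(G,\cO_G)=1$ by Theorem~\ref{t:coh}. In that case $G$ is nonempty, connected and normal, hence irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:curves}]
By Theorem~\ref{t:petri}, $G=\Ga(X,\bp)$ is a smooth irreducible curve. By \eqref{eq:positive}, its genus is $1+\sum c_\lambda f_g^{\sigma(\lambda)}$. Since $\rho=1$, we have $|\sigma(\lambda)|=g-1+|\lambda|-|\ba|$. Only partitions of size $|\ba|$ or $|\ba|+1$ contribute, and we obtain \eqref{eq:genus}.
\end{proof}

\begin{ex}
Consider pencils of degree $5$ on a general curve of genus $4$, ramified at three general points. Here $s=0$ and $\rho=1$. Omitting partitions with more than two rows or more than four boxes,
$$\mathsf G_{(1)}^3=\mathsf G_{(3)}+2\mathsf G_{(2,1)}-2\mathsf G_{(3,1)}-\mathsf G_{(2,2)}+\cdots .$$
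We have $f_4^{(3)}=3$, $f_4^{(2,1)}=8$, $f^{(3,1)}=3$ and $f^{(2,2)}=2$. These pencils therefore form a smooth irreducible curve of genus $1+3+16+6+2=28$.
\end{ex}

\begin{ex}\label{ex:sharp}
Let $(g,r,d)=(3,2,6)$, with ramification $(0,2,3)$ at one point. Then $s=-1$ and $\rho=1$. The Brill-Noether curve is smooth, and its Euler characteristic is $f^{(2,1)}=2$, so it is disconnected. Thus the hypothesis $s\ge0$ in Theorems~\ref{t:curves} and~\ref{t:coh}(2) is sharp. The failure of connectedness under imposed ramification was observed by Osserman \cite{oss}.
\end{ex}

\end{document}
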